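\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cip}{\overset{p}{\to}}
\newcommand{\cid}{\overset{d}{\to}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Err}{{\rm Err}(\widehat{g})}
\newcommand{\done}{\hfill$\square$}

\title{Decorrelated Local Linear Estimator: A Short Proof of Asymptotic Normality in High-dimensional Additive Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

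\begin{abstract}
High-dimensional additive models make it possible to study a non-linear effect while adjusting for many covariates. Guo, Yuan and Zhang introduced the decorrelated local linear estimator for the derivative of one component and proved its asymptotic normality. We give a much shorter proof under the same conditions. It rests on one mean square bound for the estimated weights, obtained by clearing the denominator of a local average. The bound shows that the weight vector is close to the centered design in Euclidean norm, so the moments of the weights never have to be expanded. Apart from the standard Lasso rate, the tools are the mean value theorem, the inequalities of Markov and Cauchy--Schwarz, and Lyapunov's central limit theorem. We also correct a factor of two in the stated limit of the variance.
\end{abstract}

\section{Introduction}

Additive models let each variable act non-linearly while keeping its effect interpretable \cite{HT}. With many covariates, sparsity makes the components estimable \cite{MGB,RLLW}. Inference for a single component is harder, because the error made in fitting all the others can exceed the standard error of the one of interest.

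We work with i.i.d.\ observations from the model
\begin{equation}
Y_i=f(D_i)+g(X_i)+\epsilon_i,\qquad g(X_i)=\sum_{j=1}^p g_j(X_{i,j}),\qquad 1\le i\le n,
\label{eq:model}
\end{equation}
with exposure $D_i\in\R$ and covariates $X_i\in\R^p$. The target is $f'(a_0)$ at a given point $a_0$. Guo, Yuan and Zhang \cite{GYZ} modified the weights of the local linear estimator so that they are nearly uncorrelated with every function of $X_i$. Their main theorem says that the resulting decorrelated local linear (\texttt{DLL}) estimator is asymptotically normal under a weak requirement on the estimator of $g$; in the usual regime, consistency is enough. The subject of this paper is a simpler proof of that theorem.

\subsection{Results and contributions}

Theorem \ref{thm:main} below is Theorem 1 of \cite{GYZ}, for the same estimator and under the same Conditions (A1)--(A3). The density of $D_i$ at $a_0$ may tend to zero, and the conditional density given $X_i$ need not be bounded below. One constant in the statement is corrected; see Remark \ref{rem:constant}. Three changes account for the shorter proof.

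First, we treat the weights as a vector and show that it is close to the vector with entries $D_i-a_0$. The denominator, the variance and the smoothing bias are then read off from three power sums of the design. This replaces the eight moment bounds and six concentration bounds in Lemmas 1 and 2 of \cite{GYZ} by one application of Chebyshev's inequality.

Second, the estimated part of each weight is a bounded ratio of two sums, and we clear its denominator before taking any expectation. What remains is linear in the density of the treatment error. This removes the conditioning on kernel indicators, the reciprocal moment inequality of \cite{Wooff}, and the differentiation of a quotient of integrals with its supporting Lemma 3, which make up the core of the analysis in \cite{GYZ}.

Third, all moments involving the ratio bounds on that density are taken conditionally on the covariates. Exceptional events then need only have vanishing probability. The proof in \cite{GYZ} imposes two side conditions that its theorem does not list: a rate for an exceptional probability (Appendix B) and a rate for the weight error (Appendix D.3). Neither is assumed here.

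\subsection{Literature review and comparison}

The closest work is \cite{GYZ}. The estimator, the population weights, the conditions and the three-term error decomposition are all from that paper. So is the observation that the local density cancels when the weight error is averaged over the window, a cancellation also familiar from the distribution-free theory of kernel regression \cite[Chapter 5]{GKKW}. We know of no proof of the theorem other than theirs. All numbering and comparisons refer to the three-author arXiv version; we have not compared it with the journal text. No result of \cite{GYZ} is used below.

The way we clear the denominator is borrowed from the analysis of self-normalized importance sampling with bounded test functions; see \cite[Theorem 2.1]{APSS}. Here it is applied to summands that are neither centered nor identically distributed. Swapping the two halves of a sample goes back at least to \cite{Schick}, and the passage from conditional to unconditional rates is standard in that literature \cite{DML}. Other approaches to inference for an additive component include resmoothing \cite{GMW}, a kernel-sieve hybrid \cite{LKL}, and sieve-based confidence bands \cite{BKKS}. They concern different estimators.

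\medskip
\noindent{\bf Organization.} Section \ref{sec:dll} recalls the estimator and rewrites it in vector form. Section \ref{sec:theory} gives the conditions and the theorems, and Section \ref{sec:discussion} concludes. Complete proofs are in Appendices \ref{app:notation}--\ref{app:lemmas}.

\medskip
\noindent{\bf Notations.} Limits are taken as $\min\{n,p\}\to\infty$. An event holds \emph{with high probability} if its probability tends to one. The letters $c,C$ stand for positive constants. We write $a_n\lesssim b_n$ for $a_n=O(b_n)$ and $a_n\ll b_n$ for $a_n=o(b_n)$. Integrals in the variable $x$ are over $[-1,1]$.

\section{Decorrelated local linear estimator}
\label{sec:dll}

\subsection{Construction of decorrelation weights}

The exposure follows the model
\begin{equation}
D_i=X_i^\intercal\gamma+\delta_i,
\label{eq:treatment}
\end{equation}
where $\delta_i$ is centered, independent of $X_i$, and has density $\phi$. Put $\mu_i=a_0-X_i^\intercal\gamma$, so that the density of $D_i$ at $a_0$ is $\pi(a_0)=\E\phi(\mu_i)$. For a bandwidth $h>0$, define the window and the kernel by
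\[
J=\{i:|D_i-a_0|\le h\},\qquad K_h(D_i)=\1(i\in J)/(2h).
\]
The population decorrelation weight is $D_i-a_0-l(X_i)$, where $l(X_i)=\E(D_i-a_0\mid X_i,\ i\in J)$. We set $l(X_i)=0$ if $\PP(i\in J\mid X_i)=0$.

Split the indices, independently of the data, into two folds of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. We regard the split as fixed. For each fold $\I$, use the other fold $\I^c$ to compute an estimator $\widehat g$ of $g$ and the Lasso estimator
\begin{equation}
\widehat\gamma=\argmin_{b\in\R^p}\ \frac{1}{2|\I^c|}\sum_{i\in\I^c}(D_i-X_i^\intercal b)^2+\lambda_1\sum_{j=1}^p s_j|b_j|,
\qquad s_j^2=\frac1{|\I^c|}\sum_{i\in\I^c}X_{i,j}^2 .
\label{eq:lasso}
\end{equation}
For $i\in\I$, set $\widehat\mu_i=a_0-X_i^\intercal\widehat\gamma$, $\widehat\delta_i=D_i-X_i^\intercal\widehat\gamma$ and $\widehat Y_i=Y_i-\widehat g(X_i)$. For $i\in\I\cap J$, estimate $l(X_i)$ by
\begin{equation}
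\widehat l(X_i)=\frac{\sum_{j\in\I}(\widehat\delta_j-\widehat\mu_i)\1(|\widehat\delta_j-\widehat\mu_i|\le h)}{\sum_{j\in\I}\1(|\widehat\delta_j-\widehat\mu_i|\le h)} .
\label{eq:lhat}
\end{equation}
The term $j=i$ makes the denominator at least one. Pool the two folds, and let $\widehat W_i$ be $D_i-a_0-\widehat l(X_i)$ minus the average of these numbers over $J$. The \texttt{DLL} estimator and its variance are
\begin{equation}
\widehat{f'(a_0)}=\frac{1}{n\widehat S_n}\sum_{i\in J}\widehat W_i\widehat Y_iK_h(D_i),\qquad
{\rm V}=\frac{\sigma^2}{n^2\widehat S_n^2}\sum_{i\in J}\widehat W_i^2K_h^2(D_i),
\label{eq:dll}
\end{equation}
where $\widehat S_n=n^{-1}\sum_{i\in J}\widehat W_i(D_i-a_0)K_h(D_i)$ and $\sigma^2$ is the variance of $\epsilon_i$. They may be defined arbitrarily when $\widehat S_n=0$, an event whose probability will be seen to vanish.

\subsection{The estimator in vector form}

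Rescale by the bandwidth:
\[
u_i=\frac{D_i-a_0}{h},\qquad m_i=\frac{l(X_i)}{h},\qquad \widehat m_i=\frac{\widehat l(X_i)}{h},\qquad w_i^*=u_i-m_i,\qquad w_i=\frac{\widehat W_i}{h}.
\]
We view these as vectors indexed by $J$, with inner product $\ip{a}{b}=\sum_{i\in J}a_ib_i$ and norm $\|\cdot\|$. Let $Q$ be the orthogonal projection that subtracts the mean over $J$. Then $w=Q(u-\widehat m)$. The entries of $u$, $m$ and $\widehat m$ lie in $[-1,1]$, so $|w_i^*|\le2$ and $|w_i|\le4$ on $J$.

Write $R_i=f(D_i)-f(a_0)-f'(a_0)hu_i$ and $\Delta_i=g(X_i)-\widehat g(X_i)$. The entries of $w$ sum to zero, and therefore
\begin{equation}
\widehat{f'(a_0)}-f'(a_0)=\frac{\ip{w}{\epsilon}+\ip{w}{R}+\ip{w}{\Delta}}{h\ip{w}{u}},\qquad
{\rm V}=\frac{\sigma^2\|w\|^2}{h^2\ip{w}{u}^2}.
\label{eq:decomp}
\end{equation}
The three terms give the stochastic, approximation and high-dimensional errors.

\section{Theoretical justification}
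\label{sec:theory}

\subsection{Technical conditions}

The function $f$, the point $a_0$ and $\sigma>0$ are fixed. The law of the data may otherwise change with $n$, and the constants below are uniform in $n$. Let $k=\|\gamma\|_0$ and $\Sigma=\E X_iX_i^\intercal$.

As usual, $\lambda_1=A\sqrt{\log p/n}$ for a sufficiently large constant $A$. Under the design assumptions in (A2), the standard Lasso rate \cite{BRT,RZ} gives a constant $C^*$ such that, with high probability, both folds satisfy
\begin{equation}
\max_{i,j\in\I}|(X_j-X_i)^\intercal(\widehat\gamma-\gamma)|\le\rho:=C^*\sqrt{k\log p\log n/n}.
\label{eq:firststage}
\end{equation}
The derivation is recalled in Appendix \ref{app:lasso}. As in \cite[Appendix C.3]{GYZ}, this constant fixes the radius in the next definition. Let $C_1=C_1(n)$ and $C_2=C_2(n)$ be deterministic sequences such that, with high probability,
\begin{equation}
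\frac{|\phi'(s)|}{\phi(\mu_i)}\le C_1\quad\text{and}\quad\frac{|\phi''(s)|}{\phi(\mu_i)}\le C_2
\qquad\text{for all }i\le n\text{ and }|s-\mu_i|\le\rho+h .
\label{eq:ratio}
\end{equation}
Let $\Err$ be a deterministic sequence such that, with high probability, both fitted functions satisfy $\E_{X_*}(\widehat g(X_*)-g(X_*))^2\lesssim\Err^2$, where $X_*$ is an independent copy of $X_i$. The conditions of \cite{GYZ} are the following.

\begin{enumerate}
\item[(A1)] The derivative $f''$ exists near $a_0$ and is continuous at $a_0$. Given $(D_i,X_i)$, the error $\epsilon_i$ has mean zero, variance $\sigma^2$, and absolute moment of order $2+c$ at most $C$. Moreover, $nh\pi(a_0)\gg\log n$ and $nh^5\pi(a_0)\le C$.

\item[(A2)] In the model \eqref{eq:treatment}, $X_i$ and $\delta_i$ are sub-Gaussian, ${\rm Var}(\delta_i)$ is a positive constant, $\phi$ is bounded, and the eigenvalues of $\Sigma$ lie in a fixed interval $[c_0,C_0]\subset(0,\infty)$. Moreover,
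\[
k\ll\min\{1,\pi(a_0)\}\frac{n}{\log p\log n},\qquad h^2C_2+(\rho+h)C_1\to0 .
\]

\item[(A3)] $\displaystyle\max\Big\{(C_1^2+C_2)\sqrt{h^3k\log p\log n},\,1\Big\}\cdot\frac{\Err}{\sqrt{\pi(a_0)}}\to0$.
\end{enumerate}

\subsection{Asymptotic normality and inference properties}

\begin{Theorem}
\label{thm:main}
Under Conditions {\rm(A1)--(A3)},
\begin{equation}
\frac{\widehat{f'(a_0)}-f'(a_0)}{\sqrt{\rm V}}\cid N(0,1)\qquad\text{and}\qquad nh^3\pi(a_0)\,{\rm V}\cip\frac{3\sigma^2}{2}.
\label{eq:limit}
\end{equation}
\end{Theorem}

\begin{Remark}[The variance constant]\rm
\label{rem:constant}
Theorem 1 of \cite{GYZ} has $3\sigma^2$ in place of $3\sigma^2/2$. The difference comes from the proof of their Lemma 1, where $K_h^2$ is replaced by $K_h/h$ instead of $K_h/(2h)$. The value $3\sigma^2/2$ agrees with their Corollary 1 and with the classical formula for the uniform kernel when $g$ is known \cite{FG}. The quantity $\rm V$ and the normal limit are unaffected.
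\end{Remark}

Slutsky's theorem gives the usual confidence interval. Let $z_{\alpha/2}$ be the $1-\alpha/2$ quantile of $N(0,1)$.

\begin{Corollary}
Assume {\rm(A1)--(A3)} and $\widehat\sigma^2\cip\sigma^2$, and put $\widehat{\rm V}=\widehat\sigma^2{\rm V}/\sigma^2$. Then the interval $\widehat{f'(a_0)}\pm z_{\alpha/2}\widehat{\rm V}^{1/2}$ covers $f'(a_0)$ with probability tending to $1-\alpha$.
\end{Corollary}

\subsection{Theoretical reasoning of decorrelation}

Two numbers govern the analysis:
\[
\nu=2nh\pi(a_0),\qquad \beta=\rho\,\big(\min\{C_1,hC_2\}+2hC_1^2\big).
\]
The first is the effective sample size. The second bounds the bias that the error in $\widehat\gamma$ introduces into $\widehat m_i$.

\begin{Theorem}
\label{thm:weights}
Under Conditions {\rm(A1)} and {\rm(A2)},
\begin{gather}
\|w-w^*\|=O_p(1+\beta\sqrt\nu),\qquad \|w-u\|=o_p(\sqrt\nu),\label{eq:weights}\\
\ip{w}{\Delta}=O_p\big((1+\beta\sqrt\nu)\sqrt{nh}\,\Err\big).\label{eq:highdim}
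\end{gather}
\end{Theorem}

The two comparisons in \eqref{eq:weights} have separate uses. The sharp one, with the conditionally centered vector $w^*$, gives \eqref{eq:highdim}. The crude one, with $u$, reduces the rest of \eqref{eq:decomp} to univariate local linear regression.

\section{Conclusion and discussion}
\label{sec:discussion}

We have derived the asymptotic normality of the \texttt{DLL} estimator from a single second moment bound on its weights. The proof does not use $h^2C_2\to0$, and it needs only $nh\pi(a_0)\to\infty$ in place of $nh\pi(a_0)\gg\log n$. The Lasso enters only through \eqref{eq:firststage}, so any first-stage fit on the other fold's exposures and covariates can be treated in the same way once such a bound is available. Data swapping and the independence of $\delta_i$ and $X_i$ are both used, as they are in \cite{GYZ}. We do not address their removal.

\appendix

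\section{Notations, Events and Lemmas}
\label{app:notation}

Conditions (A1) and (A2) are in force throughout. Put $\eta=(\rho+h)C_1$. Then
\[
\nu\to\infty,\qquad h^4\nu=O(1),\qquad h\to0,\qquad \eta\to0,\qquad \beta\le\eta+2\eta^2\to0 .
\]
We take $n\ge4$ so large that $\eta\le1/2$. We repeatedly use the conditional form of Markov's inequality: for $Z_n\ge0$ and any $\sigma$-fields $\F_n$,
\begin{equation}
\E(Z_n\mid\F_n)=O_p(c_n)\quad\Longrightarrow\quad Z_n=O_p(c_n).
\label{eq:markov}
\end{equation}
Indeed, $\PP(Z_n>K^2c_n)\le\PP\{\E(Z_n\mid\F_n)>Kc_n\}+1/K$. In particular, a bound on a conditional moment is needed only with high probability.

Let $X=(X_1,\dots,X_n)$, and let $\mathcal A_0$ be the event \eqref{eq:ratio}, which is determined by $X$. On $\mathcal A_0$, the mean value theorem gives
\begin{equation}
\left|\frac{\phi(t+hx)}{\phi(\mu_i)}-1\right|\le\eta\qquad\text{for }|t-\mu_i|\le\rho,\ |x|\le1 .
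\label{eq:flat}
\end{equation}
Hence, for such $t$, the probability that a draw from $\phi$ falls within $h$ of $t$ satisfies
\begin{equation}
h\phi(\mu_i)\le h\int\phi(t+hx)\,dx\le3h\phi(\mu_i).
\label{eq:mass}
\end{equation}
Since $\int x\,dx=0$, we also have on $\mathcal A_0$
\begin{equation}
|m_i|=\frac{\left|\int x\,[\phi(\mu_i+hx)-\phi(\mu_i)]\,dx\right|}{\int\phi(\mu_i+hx)\,dx}\le hC_1\le\eta .
\label{eq:m}
\end{equation}
The following two lemmas are proved in Appendix \ref{app:lemmas}.

\begin{Lemma}
\label{lem:design}
We have $\E(|J|\mid X)=O_p(\nu)$, and
\[
\frac{|J|}{\nu}\cip1,\qquad \frac{\|u\|^2}{\nu}\cip\frac13,\qquad \frac1\nu\sum_{i\in J}u_i^3\cip0 .
\]
\end{Lemma}

\begin{Lemma}
\label{lem:average}
We have $\|\widehat m-m\|=O_p(1+\beta\sqrt\nu)$.
\end{Lemma}

\section{Proof of Theorem \ref{thm:weights}}

By the definition of $m_i$,
\begin{equation}
\E[w_i^*\1(i\in J)\mid X_i]=0 .
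\label{eq:centered}
\end{equation}

\subsection{Proof of \eqref{eq:weights}}

Given $X$, the sum $\sum_{i\in J}w_i^*$ has mean zero and variance at most $4\E(|J|\mid X)$, so it is $O_p(\sqrt\nu)$. Now $w=Qw^*-Q(\widehat m-m)$ and $Q$ is a contraction. Lemmas \ref{lem:design} and \ref{lem:average} therefore give
\[
\|w-w^*\|\le\frac{\left|\sum_{i\in J}w_i^*\right|}{\sqrt{|J|}}+\|\widehat m-m\|=O_p(1+\beta\sqrt\nu).
\]
On $\mathcal A_0$, \eqref{eq:m} gives $\|w^*-u\|=\|m\|\le\eta\sqrt{|J|}$. Since $\nu\to\infty$ and $\beta,\eta\to0$, it follows that $\|w-u\|=o_p(\sqrt\nu)$.

\subsection{Proof of \eqref{eq:highdim}}

Fix a fold $\I$ and condition on the data in $\I^c$. The observations in $\I$ remain independent, and $\Delta_i$ is a fixed function of $X_i$. Since $\PP(i\in J\mid X_i)\le2h\|\phi\|_\infty$,
\[
\E\Big(\sum_{i\in\I\cap J}\Delta_i^2\,\Big|\,\I^c\Big)\le2nh\|\phi\|_\infty\,\E_{X_*}(\widehat g(X_*)-g(X_*))^2=O_p\big(nh\,\Err^2\big).
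\]
By \eqref{eq:centered}, the terms $w_i^*\Delta_i\1(i\in J)$, $i\in\I$, are conditionally independent and centered. As $|w_i^*|\le2$ on $J$, the conditional second moment of their sum is at most four times the left side above. Applying \eqref{eq:markov} and adding the two folds shows that $\|\Delta\|$ and $\ip{w^*}{\Delta}$ are both $O_p(\sqrt{nh}\,\Err)$. Then \eqref{eq:highdim} follows from \eqref{eq:weights} and
\[
|\ip{w}{\Delta}|\le|\ip{w^*}{\Delta}|+\|w-w^*\|\,\|\Delta\| .
\]
\done

\section{Proof of Theorem \ref{thm:main}}

Lemma \ref{lem:design} and $\|w-u\|=o_p(\sqrt\nu)$ imply
\begin{equation}
\|w\|^2/\nu\cip1/3,\qquad \ip{w}{u}/\nu\cip1/3 .
\label{eq:norms}
\end{equation}
By \eqref{eq:decomp}, $h^2\nu{\rm V}\cip3\sigma^2$, which is the second assertion in \eqref{eq:limit}. Also $\ip{w}{u}>0$ with high probability, and on that event
\begin{equation}
\frac{\widehat{f'(a_0)}-f'(a_0)}{\sqrt{\rm V}}=\frac{\ip{w}{\epsilon}}{\sigma\|w\|}+\frac{\ip{w}{R}+\ip{w}{\Delta}}{\sigma\|w\|}.
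\label{eq:standardized}
\end{equation}

\subsection{Analysis of the Stochastic Error}

Condition on $(D_i,X_i)_{i\le n}$. This fixes $J$ and $w$, and leaves the $\epsilon_i$ independent, with mean zero and variance $\sigma^2$. The Lyapunov ratio of $\ip{w}{\epsilon}$ is at most a constant times
\[
\frac{\sum_{i\in J}|w_i|^{2+c}}{\|w\|^{2+c}}\le\Big(\frac{4}{\|w\|}\Big)^{c}\cip0 .
\]
By Lyapunov's theorem, the conditional distribution function of $\ip{w}{\epsilon}/(\sigma\|w\|)$ converges in probability, at every point, to that of $N(0,1)$. Bounded convergence removes the conditioning.

\subsection{Analysis of the Approximation Error}

Taylor's theorem gives $R_i=\frac12f''(a_0)h^2u_i^2+o(h^2)$, uniformly over $i\in J$. In particular, $\|R\|\lesssim h^2\sqrt{|J|}$. By Lemma \ref{lem:design} and \eqref{eq:weights},
\[
|\ip{w}{R}|\le\frac{h^2|f''(a_0)|}{2}\Big|\sum_{i\in J}u_i^3\Big|+o(h^2)|J|+\|w-u\|\,\|R\|=o_p(h^2\nu).
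\]
This is $o_p(\sqrt\nu)$, because $h^4\nu=O(1)$.

\subsection{Completion of the Proof}

We have $\beta\le2\rho h(C_1^2+C_2)$ and $\pi(a_0)\le\|\phi\|_\infty$, so $\beta\sqrt\nu\lesssim(C_1^2+C_2)\sqrt{h^3k\log p\log n}$. Hence \eqref{eq:highdim} and (A3) give
\[
\frac{\ip{w}{\Delta}}{\sqrt\nu}=O_p\Big((1+\beta\sqrt\nu)\frac{\Err}{\sqrt{\pi(a_0)}}\Big)=o_p(1).
\]
In view of \eqref{eq:norms}, the last term of \eqref{eq:standardized} is $o_p(1)$. Slutsky's theorem finishes the proof. \done

\section{Proofs of Extra Lemmas}
\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:design}}

The variable $\nu_X=2h\sum_{i=1}^n\phi(\mu_i)$ has mean $\nu$ and variance at most $2h\|\phi\|_\infty\nu$, so $\nu_X/\nu\cip1$. Let $q\in\{0,2,3\}$. On $\mathcal A_0$, \eqref{eq:flat} gives
\[
\E\Big(\sum_{i\in J}u_i^q\,\Big|\,X\Big)=\sum_{i=1}^nh\int x^q\phi(\mu_i+hx)\,dx=\nu_X\Big(\frac12\int x^q\,dx+O(\eta)\Big).
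\]
The case $q=0$ shows that $\E(|J|\mid X)=O_p(\nu)$. The conditional variance of each of the three sums is at most $\E(|J|\mid X)$. By \eqref{eq:markov}, each sum is within $O_p(\sqrt\nu)=o_p(\nu)$ of its conditional mean. \done

\subsection{Proof of Lemma \ref{lem:average}}

Fix a fold $\I$, and let $\F$ be generated by $X$ and the data in $\I^c$. We condition on $\F$ and work on the $\F$-measurable event, of high probability, on which \eqref{eq:ratio} holds and \eqref{eq:firststage} holds for this fold. The errors $\delta_j$, $j\in\I$, are then still independent with density $\phi$.

Fix $i\in\I$. For $j\in\I$, put
\[
t_j=\mu_i+(X_j-X_i)^\intercal(\widehat\gamma-\gamma),\qquad
I_j=\1(|\delta_j-t_j|\le h),\qquad
\xi_j=\Big(\frac{\delta_j-t_j}{h}-m_i\Big)I_j .
\]
Each $t_j$ is $\F$-measurable and lies within $\rho$ of $\mu_i$. Also $|\xi_j|\le2I_j$ and $I_i=\1(i\in J)$. Since $\widehat\delta_j-\widehat\mu_i=\delta_j-t_j$, definition \eqref{eq:lhat} shows that for $i\in J$,
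\[
e:=\widehat m_i-m_i=T/H,\qquad\text{where}\quad T=\sum_{j\in\I}\xi_j,\quad H=\sum_{j\in\I}I_j .
\]

\medskip
\noindent\emph{Step 1: the summands are nearly centered.} We claim that
\begin{equation}
|\E(\xi_j\mid\F)|\le\beta\,\E(I_j\mid\F).
\label{eq:bias}
\end{equation}
For $|x|\le1$, let $\psi(x)=[\phi(t_j+hx)-\phi(\mu_i+hx)]/\phi(\mu_i)$. The mean value theorem and \eqref{eq:ratio} give $|\psi|\le\rho C_1$ and $|\psi'|\le\rho hC_2$. By the definition of $m_i$, we have $\int(x-m_i)\phi(\mu_i+hx)\,dx=0$. Hence
\[
\E(\xi_j\mid\F)=h\int(x-m_i)\phi(t_j+hx)\,dx=h\phi(\mu_i)\Big(\int x\psi(x)\,dx-m_i\int\psi(x)\,dx\Big).
\]
In absolute value, $\int x\psi(x)\,dx$ is at most $\rho C_1$. It equals $\int x[\psi(x)-\psi(0)]\,dx$, so it is also at most $\rho hC_2$. By \eqref{eq:m}, $|m_i\int\psi(x)\,dx|\le2\rho hC_1^2$. Thus $|\E(\xi_j\mid\F)|\le\beta h\phi(\mu_i)$, and \eqref{eq:mass} yields \eqref{eq:bias}.

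\medskip
\noindent\emph{Step 2: clearing the denominator.} Condition further on a value of $\delta_i$ for which $i\in J$, and write $\E_i$ and ${\rm Var}_i$ for the resulting mean and variance. The term $j=i$ is now constant, and the other terms are independent with unchanged laws. Let $M=\E_iH\ge1$. Then \eqref{eq:mass} and \eqref{eq:bias} give
\[
M\ge(|\I|-1)h\phi(\mu_i),\qquad |\E_iT|\le2+\beta M,\qquad {\rm Var}_i\,T\le4M,\qquad {\rm Var}_i\,H\le M .
\]
Because $He=T$, we have the identity
\[
Me=\E_iT+(T-\E_iT)+(M-H)e .
\]
Take $L_2$ norms and use $|e|\le2$ in the last term. This gives $M(\E_ie^2)^{1/2}\le2+\beta M+4\sqrt M$, and so
\[
\E_ie^2\le\big(\beta+6/\sqrt M\big)^2\le2\beta^2+\frac{72}{(|\I|-1)h\phi(\mu_i)} .
\]

\medskip
\noindent\emph{Step 3: summation.} By \eqref{eq:mass}, $\PP(i\in J\mid\F)\le3h\phi(\mu_i)$, which cancels the factor $h\phi(\mu_i)$ in the denominator. Summing over $i\in\I$ and using Lemma \ref{lem:design},
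\[
\E\Big(\sum_{i\in\I\cap J}(\widehat m_i-m_i)^2\,\Big|\,\F\Big)\le2\beta^2\,\E(|J|\mid X)+\frac{216\,|\I|}{|\I|-1}=O_p(1+\beta^2\nu).
\]
Apply \eqref{eq:markov} and add the two folds. \done

\subsection{The Standard Lasso Bound \eqref{eq:firststage}}
\label{app:lasso}

We recall the argument of \cite{BRT}, for sub-Gaussian errors and the weighted penalty in \eqref{eq:lasso}. Let $Z$ be the $n'\times p$ design matrix of $\I^c$ and $\delta$ its error vector. Let $S$ be the support of $\gamma$, and put $v=\widehat\gamma-\gamma$. For large $A$, a sub-Gaussian union bound conditional on $Z$ gives $|Z_{\cdot,j}^\intercal\delta|/n'\le\lambda_1s_j/2$ for all $j$, with high probability. Comparing the objective \eqref{eq:lasso} at $\widehat\gamma$ and $\gamma$ then gives
\[
\frac{\|Zv\|_2^2}{n'}+\lambda_1\sum_{j\notin S}s_j|v_j|\le3\lambda_1\sum_{j\in S}s_j|v_j| .
\]
If $k=0$, this forces $v=0$, with the convention that a zero column receives a zero coefficient.

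If $k\ge1$, then $\log p\le k\log p\ll n$, so $c_0/2\le s_j^2\le2C_0$ for all $j$ with high probability. Hence $\|v_{S^c}\|_1\le L\|v_S\|_1$ with $L=6\sqrt{C_0/c_0}$. We use the following case of \cite[Theorem 1.6 and Lemma 2.3]{RZ}. Suppose that $Z$ has i.i.d.\ sub-Gaussian rows whose second moment matrix has eigenvalues in $[c_0,C_0]$, that $L$ is fixed, and that $k\log p\ll n'$. Then there is a constant $\kappa>0$ such that, with high probability, $\|Zb\|_2^2/n'\ge\kappa\|b\|_2^2$ for all $b$ with $\|b_{S^c}\|_1\le L\|b_S\|_1$.

It follows that $\kappa\|v\|_2^2\le3\lambda_1\sqrt{2C_0k}\,\|v\|_2$, so $\|v\|_2\lesssim\sqrt{k\log p/n}$. Finally, the sub-Gaussian vectors $X_i$, $i\in\I$, are independent of $v$. A union bound gives $\max_{i\in\I}|X_i^\intercal v|\lesssim\|v\|_2\sqrt{\log n}$ with high probability, which proves \eqref{eq:firststage}. \done

\end{document}
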